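# Exact non-Gaussian distribution for work and stochastic efficiency of an interacting many-particle isothermal machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an isothermal machine made of $N$ Brownian particles that repel each other through a log-sinh potential. An anharmonic (Toda) trap moving at constant velocity drives them against a constant load. The input and output works are statistically dependent, and their joint distribution is not Gaussian. We obtain their joint generating function exactly, for every particle number, coupling strength and observation time, as one $N$-fold integral of gamma functions. This gives the joint distribution of the works, the probability density function of the stochastic efficiency, and a symmetry that exchanges the trap stiffness with a counting field. We also find the large deviation function of the efficiency, which is governed by dynamical transitions at which particles leave the trap one by one. The known distribution for the harmonic two-particle machine is recovered as a limit.

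## 1. Introduction

A machine takes energy from a source and delivers part of it to a load. An isothermal machine does so in contact with a single heat bath, and both its input and its output are work. The second law bounds the mean output by the mean input. In a machine of colloidal size, however, both works change from one realization to the next [1, 2]. Their ratio, the stochastic efficiency, must then be described by a probability distribution.

Most of what is known about this distribution concerns long times. Verley et al. [3, 4] introduced its large deviation function, and Gingrich et al. [5] studied time-asymmetric driving. Manikandan et al. [6] extended the theory to unbounded state spaces. Gupta and Sabhapandit [7] found the large-time density for a converter driven by random forces.

For Brownian machines, the exact finite-time efficiency densities that we know of rest on Gaussian statistics. Polettini et al. [8] derived the density for Gaussian fluxes, and Proesmans et al. [9] treated a periodically forced particle. Gupta [10] solved, at all times, a machine of two harmonically coupled particles dragged against a load by a harmonic trap. There the two works are independent Gaussian variables. Non-Gaussian finite-time results exist for quantum cycles with discrete outcomes [11, 12] and for the work on particles correlated by common resets [13]; see [14] for a review. Adding interactions to particles in a common moving harmonic trap gives nothing new, because the centre of mass decouples. We know of no exact finite-time efficiency distribution for a many-particle Brownian machine in which anharmonicity and interactions both matter.

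Here we solve such a machine. Its Fokker–Planck operator is equivalent to the Sutherland Hamiltonian in a Morse potential, whose bound states were studied by Inozemtsev and Meshcheryakov [15] and by Hallnäs [16]. Gautié et al. [17] obtained the same diffusion from a random matrix recursion and solved its propagator at the free-fermion coupling. For one particle, the problem belongs to the theory of exponential functionals of Brownian motion [18], where continuous dual Hahn weights are known to appear [19]. Related multivariable weights occur in the spectral transforms of Zhang [20] and of van Diejen and Emsiz [21].

Our main result is the generating function (21), together with the densities (24) and (29) that follow from it. The derivation matches moments and does not require the eigenfunctions of the many-body problem.

Section 2 defines the machine, and section 3 derives the joint distribution of the works. Its symmetries are discussed in section 4 and the efficiency in section 5. Section 6 recovers the result of [10], and section 7 summarizes. Four calculations are given in the appendices.

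## 2. Model

Consider $N$ particles on a line, each with friction coefficient $\gamma$, in a bath at temperature $T$ ($k_B=1$). For $t\ge0$ their potential energy is

$$V(x,t)=\sum_{i=1}^N U(x_i-vt)-2\kappa T\sum_{i<j}\ln\Big|2\sinh\frac{x_i-x_j}{2\ell}\Big|,\qquad U(y)=k_0\ell^2\Big(e^{-y/\ell}+\frac y\ell-1\Big).\tag{1}$$

The trap has stiffness $k_0$ at its minimum. It is steep on one side, and its force saturates on the other. It becomes harmonic as $\ell\to\infty$. The coupling $\kappa>0$ is arbitrary.

We use units in which $T=\gamma=\ell=1$, and define

$$h=k_0\ell^2/T,\qquad m=h-\kappa(N-1).\tag{2}$$

We assume $m>0$, which is the condition for an equilibrium state to exist. The system is in equilibrium at $t=0$. From then until $t=\tau$, the trap moves with velocity $v\neq0$ and a load $F\ne0$ acts on each particle:

$$\dot x_i=-\partial_{x_i}V+F+\xi_i(t),\qquad\langle\xi_i(t)\xi_j(t')\rangle=2\delta_{ij}\delta(t-t').\tag{3}$$

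The particles keep their order. Since $V$ is convex on the ordered sector, (3) has a unique solution [22]. For $\kappa<1/2$ the particles may touch, but contact forces drop out of the evolution of smooth symmetric functions of the positions.

The work done by the load, the work done by the trap, and the efficiency are defined as in [10]:

$$W_A=F\sum_i[x_i(\tau)-x_i(0)],\qquad W_B=\int_0^\tau dt\,\partial_tV,\qquad\eta=-\frac{W_A}{W_B}.\tag{4}$$

In the moving frame, $y_i=x_i-vt$, the trap is at rest and each particle feels the constant force $g=F-v$. We set

$$r_i=he^{-y_i},\qquad X=\sum_i[y_i(\tau)-y_i(0)],\qquad S=\int_0^\tau dt\sum_ir_i(t).\tag{5}$$

Then

$$W_A=F(X+Nv\tau),\qquad W_B=v(S-Nh\tau).\tag{6}$$

Summing (3) over the particles removes the pair forces and gives

$$X-S+Nh\tau=Ng\tau+\sum_i\int_0^\tau dt\,\xi_i(t).\tag{7}$$

In the variables $r_i>0$, the initial Boltzmann density is proportional to

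$$\prod_ir_i^{m-1}e^{-r_i}\prod_{i<j}|r_i-r_j|^{2\kappa}.\tag{8}$$

## 3. Joint distribution $P_\tau(W_A,W_B)$

We first compute $Z_\tau(\lambda_A,\lambda_B)=\langle e^{-\lambda_AW_A-\lambda_BW_B}\rangle$. Let $\langle\cdot\rangle_0$ be the average at $g=0$, for which $y(t)$ is stationary and reversible. Switching on $g$ amounts to shifting each noise by a constant. By Girsanov's formula and (7), this multiplies the weight of a trajectory by

$$\exp\big[g(X-S+Nh\tau)/2-Ng^2\tau/4\big].\tag{9}$$

With $s=F\lambda_A-g/2$ and $\lambda=v\lambda_B+g/2$, we therefore have

$$Z_\tau=e^{\tau[Nv(h\lambda_B-F\lambda_A)+Ngh/2-Ng^2/4]}\,\langle e^{-sX-\lambda S}\rangle_0.\tag{10}$$

At $g=0$, time reversal shows that $(X,S)$ and $(-X,S)$ have the same distribution. By (7), each of $S-X$ and $S+X$ is then Gaussian, with mean $Nh\tau$ and variance $2N\tau$. Hence the tails of $X$ and $S$ obey Gaussian bounds, and $Z_\tau$ is an entire function.

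Let $(\cdot,\cdot)$ be the scalar product defined by the normalized density (8). For $\lambda>0$, the Feynman–Kac formula reads

$$\langle f(r(0))\,e^{-\lambda S}\tilde f(r(\tau))\rangle_0=e^{-\tau E_0}(f,e^{-\tau H}\tilde f),\tag{11}$$

where, with $\partial_i=\partial/\partial r_i$ and $\varrho=\sum_ir_i$,

$$H+E_0=-D-(m+1)\sum_ir_i\partial_i+\sum_ir_i^2\partial_i+\lambda\varrho,\qquad D=\sum_ir_i^2\partial_i^2+2\kappa\sum_{i\ne j}\frac{r_i^2}{r_i-r_j}\partial_i.\tag{12}$$

Reversibility makes $H+E_0$ self-adjoint and nonnegative. We choose the constant as

$$E_0=\sum_{j=0}^{N-1}\Big(\frac m2+j\kappa\Big)^2=\frac{Nh^2}4+\frac{\kappa^2N(N^2-1)}{12}.$$

Define

$$a=\lambda+\frac m2-h,\qquad b=\frac m2-s,\qquad c=\frac m2+s,\qquad f_c(r)=\prod_ir_i^{\,c-m/2}.\tag{13}$$

Since $e^{-sX}=f_b(r(0))f_c(r(\tau))$, the quantity we need is $(f_b,e^{-\tau H}f_c)$. For the moment we treat $a>0$ and $b,c>1/2$ as independent real numbers.

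**Action of $H$.** Let $\mu=(\mu_1\ge\dots\ge\mu_N\ge0)$ be a partition, $|\mu|=\sum_i\mu_i$, and let $e_i$ be the $i$th unit vector. Sums involving $\mu\pm e_i$ include only those terms that are partitions. We use three standard properties of the monic Jack polynomials $\mathsf P_\mu(r)$ with parameter $1/\kappa$, which are symmetric and homogeneous of degree $|\mu|$ [23, 24]:

1. $D\mathsf P_\mu=\sum_i\mu_i[\mu_i-1+2\kappa(N-i)]\,\mathsf P_\mu$.
2. $\varrho\,\mathsf P_\mu=\sum_i\psi_{\mu,i}\mathsf P_{\mu+e_i}$ for certain constants $\psi_{\mu,i}$ (Pieri rule).
3. For every $m>0$, the average of $\mathsf P_\mu$ over (8) is $\mathsf P_\mu(\mathbf 1)\prod_i(m+\kappa(N-i))_{\mu_i}$. This is the Laguerre limit of Kadell's integral.

Here $(x)_n=\Gamma(x+n)/\Gamma(x)$ and $\mathbf 1=(1,\dots,1)$. Put

$$z_i^\mu=c+\mu_i+\kappa(N-i),\qquad[a]_\mu=\prod_i(a+c+\kappa(N-i))_{\mu_i},\qquad\chi_\mu=[a]_\mu f_c\mathsf P_\mu.$$

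Multiplying $\mathsf P_\mu$ by $f_c$ shifts every $\mu_i$ in the eigenvalue of $D$ by $c-m/2$. The first two terms of $H+E_0$ therefore multiply $f_c\mathsf P_\mu$ by $E_0-|z^\mu|^2$, where $|z|^2=\sum_iz_i^2$.

For the other two terms we use the commutator identity

$$\sum_ir_i^2\partial_i=\tfrac12[D,\varrho]-\kappa(N-1)\varrho.$$

The eigenvalue of $D$ increases by $2z_i^\mu-m$ when $\mu\to\mu+e_i$. These two terms thus send $f_c\mathsf P_\mu$ to $\sum_i(a+z_i^\mu)\psi_{\mu,i}f_c\mathsf P_{\mu+e_i}$. Because $[a]_{\mu+e_i}=(a+z_i^\mu)[a]_\mu$, we get

$$H\chi_\mu=-|z^\mu|^2\chi_\mu+\sum_i\psi_{\mu,i}\chi_{\mu+e_i},\qquad\frac{(f_b,\chi_\mu)}{(f_b,f_c)}=[a]_\mu[b]_\mu\mathsf P_\mu(\mathbf 1).\tag{14}$$

The second identity is property 3 with $m$ replaced by $b+c$. All $\chi_\mu$ and their $y$-gradients are square integrable, so the stochastic integral in Itô's formula has zero mean. Thus each $\chi_\mu$ lies in the domain of $H$, and (14) can be iterated.

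**A second realization of the recursion.** On $k\in\mathbb R^N$, consider the multivariable continuous dual Hahn weight

$$w(k)=\frac1{\mathcal N}\prod_i\frac{\Gamma(a\pm\mathrm ik_i)\Gamma(b\pm\mathrm ik_i)\Gamma(c\pm\mathrm ik_i)}{\Gamma(\pm2\mathrm ik_i)}\prod_{i<j}\frac{\Gamma(\kappa\pm\mathrm ik_i\pm\mathrm ik_j)}{\Gamma(\pm\mathrm ik_i\pm\mathrm ik_j)},\tag{15}$$

in which a product over all choices of signs is understood. For $\operatorname{Re}a,\operatorname{Re}b,\operatorname{Re}c>0$, it has unit integral when

$$\mathcal N=(4\pi)^NN!\prod_{j=0}^{N-1}\frac{\Gamma((j+1)\kappa)}{\Gamma(\kappa)}\,\Gamma(a+b+j\kappa)\Gamma(a+c+j\kappa)\Gamma(b+c+j\kappa).\tag{16}$$

This is Gustafson's integral [25] with its fourth parameter sent to infinity. By Stirling's formula, $|w|$ is bounded by a polynomial times $e^{-\pi\sum_i|k_i|}$.

We also need Okounkov's $BC$-type interpolation polynomials $R_\mu(u)$ [26–28]. The polynomial $R_\mu$ is symmetric in $u_1^2,\dots,u_N^2$, its part of highest degree is $\mathsf P_\mu(u_1^2,\dots,u_N^2)$, and

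$$R_\mu(z^\nu)=0\quad\text{for }|\nu|\le|\mu|,\ \nu\ne\mu,\qquad R_\mu(z^\mu)\ne0.\tag{17}$$

By this triangularity, an even symmetric polynomial of degree at most $2n$ is determined by its values at the points $z^\nu$ with $|\nu|\le n$.

Now consider $(|u|^2-|z^\mu|^2)R_\mu-\sum_i\psi_{\mu,i}R_{\mu+e_i}$. It has degree at most $2|\mu|$ by the Pieri rule, and it vanishes at every $z^\nu$ with $|\nu|\le|\mu|$ by (17). It is therefore zero. For $\rho_\mu(k)=(-1)^{|\mu|}R_\mu(\mathrm ik)$, this is the first of the identities

$$|k|^2\rho_\mu=-|z^\mu|^2\rho_\mu+\sum_i\psi_{\mu,i}\rho_{\mu+e_i},\qquad\int dk\,w\,\rho_\mu=[a]_\mu[b]_\mu\mathsf P_\mu(\mathbf 1).\tag{18}$$

The second is proved in Appendix A.

Equations (14) and (18) have the same form. Iterating them from $\chi_0=f_c$ and $\rho_0=1$ gives

$$\frac{(f_b,H^nf_c)}{(f_b,f_c)}=\int dk\,w(k)\,|k|^{2n},\qquad n=0,1,2,\dots\tag{19}$$

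**From moments to finite time.** The Taylor series in $\tau$ need not converge, so one more step is required. Let $\Omega_{bc}$ be the spectral measure of $H+E_0$ between $f_b$ and $f_c$, divided by $(f_b,f_c)$. Let $\Omega'_{bc}$ be the distribution of $E=E_0+|k|^2$ under $w$. Both are supported on $E\ge0$, and by (19) they have the same moments.

The function $\cosh\sqrt E$ is integrable for $\Omega'_{bc}$. It is a power series in $E$ with positive coefficients, so it is also integrable for the positive measures $\Omega_{bb}$ and $\Omega_{cc}$. By the Cauchy–Schwarz inequality, the same holds for $|\Omega_{bc}|$.

It follows that $\int\cos(t\sqrt E)\,d(\Omega_{bc}-\Omega'_{bc})$ is analytic for $|\operatorname{Im}t|<1$ and has a vanishing Taylor series at $t=0$. Uniqueness of the cosine transform gives $\Omega_{bc}=\Omega'_{bc}$. Hence

$$\frac{(f_b,e^{-\tau H}f_c)}{(f_b,f_c)}=G_\tau(a,b,c)\equiv\int_{\mathbb R^N}dk\,w(k)\,e^{-\tau|k|^2}.\tag{20}$$

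By (11) and (15), both sides are analytic for $\operatorname{Re}a,\operatorname{Re}b,\operatorname{Re}c>0$, so (20) holds throughout this region.

For $b+c=m$ we have $(f_b,f_c)=1$. Combining (10), (11) and (20), we arrive at the main result:

$$\boxed{Z_\tau(\lambda_A,\lambda_B)=e^{\tau\phi_0}\,G_\tau\Big(\frac{m+g}2-h+v\lambda_B,\ \frac{m+g}2-F\lambda_A,\ \frac{m-g}2+F\lambda_A\Big)}\tag{21}$$

where

$$\phi_0=Nv(h\lambda_B-F\lambda_A)-\frac{N(h-g)^2}4-\frac{\kappa^2N(N^2-1)}{12}.\tag{22}$$

Equation (21) holds for all $N$, $\kappa$, $F$, $v$ and $\tau$, whenever the three arguments of $G_\tau$ have positive real parts. Since $m>0$, this is always a nonempty product of a vertical strip and a half-plane. It therefore determines the distribution of the works.

To write densities we assume $Nh>1$. This holds whenever $k_0\ell^2>T$, and it is automatic for $N\ge2$ and $\kappa\ge1/2$. Fourier inversion along $\operatorname{Re}s=0$, $\operatorname{Re}\lambda=h$ gives the density of $(X,S)$ at $g=0$:

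$$Q_\tau(X,S)=e^{hS-\tau E_0}\int\frac{d\zeta\,d\omega}{(2\pi)^2}\,e^{\mathrm i\zeta X+\mathrm i\omega S}\,G_\tau\Big(\frac m2+\mathrm i\omega,\frac m2-\mathrm i\zeta,\frac m2+\mathrm i\zeta\Big).\tag{23}$$

Appendix B shows that the integral converges absolutely, and that $Q_\tau$ is continuous and bounded by a Gaussian. It vanishes for $S\le0$. From (6) and (9),

$$P_\tau(W_A,W_B)=\frac{e^{-N(F^2-v^2)\tau/4}}{|Fv|}\exp\Big[\frac{F-v}2\Big(\frac{W_A}F-\frac{W_B}v\Big)\Big]\,Q_\tau\Big(\frac{W_A}F-Nv\tau,\ \frac{W_B}v+Nh\tau\Big).\tag{24}$$

A single function $Q_\tau$ thus describes all loads and velocities.

Unlike in [10], the two works are never independent. By (7), $W_A/F-W_B/v$ is Gaussian. If the works were independent, Cramér's decomposition theorem would make $W_B$ Gaussian. This is impossible, because $W_B/v$ has a density and exceeds $-Nh\tau$.

Two cases simplify further. For $\kappa=1$, the pair factor in (15) is $\prod_{i<j}(k_i^2-k_j^2)^2$. Andréief's identity then gives

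$$G_\tau=\frac{\det\big[\partial_\tau^{\,i+j}G_\tau^{(1)}\big]_{i,j=0}^{N-1}}{\prod_{j=0}^{N-1}j!\,(a+b)_j(a+c)_j(b+c)_j},\tag{25}$$

where $G_\tau^{(1)}$ is the single integral (20) for $N=1$.

For $N=1$ and integer $h\ge1$, the density is elementary (Appendix C). For $S>0$,

$$Q_\tau=\frac{e^{S-h^2\tau/4}(e^S-1)^{h-1}}{2^h(h-1)!\sqrt{4\pi\tau}}\Big(-\frac1{\sinh d}\frac\partial{\partial d}\Big)^he^{-d^2/\tau},\qquad\cosh d=e^{S/2}\cosh\frac X2.\tag{26}$$

## 4. Transient fluctuation theorem and an exchange symmetry

The function $G_\tau(a,b,c)$ is symmetric in its three arguments. The exchange $b\leftrightarrow c$ expresses time reversal and makes $Q_\tau$ even in $X$. Under $(v,W_A,W_B)\to(-v,-W_A,-W_B)$, the first argument of $Q_\tau$ in (24) changes sign and the second is unchanged. Therefore

$$\frac{P_\tau(W_A,W_B;v)}{P_\tau(-W_A,-W_B;-v)}=e^{W_A+W_B}.\tag{27}$$

This is the transient fluctuation theorem in the form of Crooks [29], and it serves as a check on (24).

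The exchange $a\leftrightarrow c$ relates different machines. Consider the equilibrium average

$$\Phi(h,h',u)=e^{Nh^2\tau/4}\big\langle e^{-h'(S-X)/2-u(S+X)/2}\big\rangle_0$$

in a trap of stiffness $h$. With $\bar\kappa=\kappa(N-1)$, its parameters (13) are

$$2a=u+h'-h-\bar\kappa,\qquad2b=h+h'-u-\bar\kappa,\qquad2c=u+h-h'-\bar\kappa.$$

Exchanging $h$ and $h'$ exchanges $a$ and $c$, while $E_0-Nh^2/4$ does not depend on $h$. If $h,h'>\bar\kappa$, all three parameters are positive on an interval of $u$. Since $\Phi$ is entire in $u$,

$$\Phi(h,h',u)=\Phi(h',h,u)\tag{28}$$

for all $u$ and $\tau$. The stiffness of the trap can thus be traded for a counting field.

## 5. Probability density function for stochastic efficiency $p_\tau(\eta)$

The efficiency has the density $p_\tau(\eta)=\int dW_B\,|W_B|\,P_\tau(-\eta W_B,W_B)$. Substituting (24) and putting $W_B=vu$, we obtain, for every $\tau>0$,

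$$\boxed{p_\tau(\eta)=\Big|\frac vF\Big|\,e^{-N(F^2-v^2)\tau/4}\int_{-Nh\tau}^\infty du\,|u|\,e^{-(F-v)(1+\eta v/F)u/2}\,Q_\tau\Big(-Nv\tau-\frac{\eta vu}F,\ Nh\tau+u\Big)}\tag{29}$$

with $Q_\tau$ given by (23). In the case (26), this is a single integral of elementary functions.

The Gaussian bound on $Q_\tau$ justifies dominated convergence. Hence $p_\tau$ is continuous, and the substitution $W_A=-\eta W_B$ gives

$$\lim_{\eta\to\pm\infty}\eta^2p_\tau(\eta)=\int dW_A\,|W_A|\,P_\tau(W_A,0).\tag{30}$$

This is the amplitude of the $\eta^{-2}$ tails familiar from the Gaussian case [8, 10].

We now turn to large times. Write $x_\pm=\max(\pm x,0)$. For real $\lambda_A$ and $\lambda_B$, let $a,b,c$ be the three arguments in (21), let $c_*=\min(b,c)$, and define

$$\Lambda=\max_{0\le n\le N}\Lambda_n,\qquad\Lambda_n=\sum_{j=0}^{n-1}(c_*+j\kappa)_-^2+\sum_{j=0}^{N-n-1}(a+j\kappa)_-^2.\tag{31}$$

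Appendix D proves that the powers $w_{A,B}=W_{A,B}/\tau$ obey a large deviation principle with rate function

$$I(w_A,w_B)=\sup_{\lambda_A,\lambda_B}\big[-\lambda_Aw_A-\lambda_Bw_B-\phi_0-\Lambda\big].\tag{32}$$

It also shows that, for $\eta_1<\eta_2$,

$$\lim_{\tau\to\infty}\frac1\tau\ln\operatorname{Prob}(\eta_1\le\eta\le\eta_2)=-\inf_{[\eta_1,\eta_2]}J,\qquad J(\eta)=\inf_{w_B}I(-\eta w_B,w_B).\tag{33}$$

The branch $\Lambda_n$ describes trajectories in which $n$ particles drift relative to the trap while the others stay near its minimum. The branches $n$ and $n+1$ meet with different slopes on the half-lines

$$c_*+n\kappa=a+(N-1-n)\kappa<0,\qquad n=0,\dots,N-1.$$

These are first-order dynamical transitions, and the repulsion separates them so that the particles detach one at a time.

For the harmonic machine of [10], $J(\eta)$ diverges as $\eta\to0$, because the particles cannot slip out of the trap at finite cost per unit time. Here $J(\eta)\le I(0,0)<\infty$ for every $\eta$.

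As an example, take $N=1$ and put $x=w_A/F-v$. Then (32) gives

$$I=\tfrac14\big(w_B/v+g+|x|\big)^2+h|x|-gx_+,\qquad w_B/v\ge-h.$$

By convexity, $J$ reaches $I(0,0)$ when the line $w_A=-\eta w_B$ is tangent to the level curve of $I$ through the origin. For $v>0$ and $F\ne-2h$, the least likely efficiency and its rate are therefore

$$\eta^*=-\frac{F^2}{v(2h+F)},\qquad J(\eta^*)=\frac{F^2}4+hv.\tag{34}$$

## 6. Harmonic limit

The machine of [10] has a harmonic trap on particle B, a load on particle A, and a spring between them. Its energy is a positive definite quadratic form in $(x_A-vt,\,x_B-vt)$. Let $K_1,K_2$ be the eigenvalues of its stiffness matrix and $\mathbf n_1,\mathbf n_2$ the orthonormal eigenvectors.

The normal coordinates $q_\alpha=\mathbf n_\alpha\cdot(x_A,x_B)$ have independent noises, and

$$V=\sum_{\alpha=1,2}\frac{K_\alpha}2(q_\alpha-v_\alpha t)^2,\qquad v_\alpha=v\,\mathbf n_\alpha\cdot(1,1).$$

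The load on mode $\alpha$ is $F_\alpha=F\,\mathbf n_\alpha\cdot(1,0)$. Both works are sums over the two modes.

Now replace each parabola by the trap in (1), with stiffness $K_\alpha$ and length $\ell_\alpha$, where $K_\alpha\ell_\alpha^2>T$. This defines a two-parameter anharmonic deformation of the machine of [10], for any spring constant. Its joint work density is exactly the convolution of two densities (24) with $N=1$, each taken in its own units. The same construction applies to any confined harmonic network.

As $\ell_1,\ell_2\to\infty$, the initial distribution converges to the harmonic one, and the forces converge uniformly on bounded sets. The trajectories and the works therefore converge in distribution. So does $\eta$, since $W_B\neq0$ with probability one in the limit. The finite-time distributions of [10] are thus the zero-anharmonicity limit of the present solution.

## 7. Summary

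We have solved an isothermal machine of $N$ interacting particles in a moving anharmonic trap. The joint generating function of the input and output works is given by (21) for every particle number, coupling and time. It yields the non-Gaussian work density (24), the efficiency density (29) and the exchange symmetry (28). At large times, the efficiency has a bounded rate function, governed by the detachment of particles one by one.

The solution has limits. It requires the trap and the pair potential to share the length $\ell$, and the interacting particles to carry equal loads. In general the densities are explicit finite-dimensional integrals rather than elementary functions. A machine with an arbitrary anharmonic spring and a load on only one particle remains unsolved at finite time.

## Appendix A. Average of the interpolation polynomials

The second identity in (18) is a limiting form of an integral of Rains [30]. We prove it directly, using a difference operator of the kind studied by van Diejen [31]. Let

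$$B_i(u)=\frac{c+u_i}{2u_i(2u_i+1)}\prod_{j\ne i}\frac{(u_i+\kappa)^2-u_j^2}{u_i^2-u_j^2},\qquad\mathcal D_0f=\sum_{i,\pm}B_i(\pm u)\,[f(u\pm e_i)-f(u)].$$

Define $\mathcal D$ in the same way, with $B_i(u)$ replaced by $(a+u_i)(b+u_i)B_i(u)$.

*Degrees.* Let $f$ be an even symmetric polynomial of degree $2n$. The poles of $\mathcal D_0f$ and $\mathcal Df$ at $u_i=\mp1/2$ cancel because $f$ is even. Their other possible poles are simple and lie on the hyperplanes $u_i=0$ and $u_i=\pm u_j$. These are absent because both functions are invariant under reflection in those hyperplanes. So both are even symmetric polynomials.

At large generic $u$ we have $B_i(\pm u)\simeq\pm1/(4u_i)$. On the part of highest degree, $\mathcal D_0$ therefore acts as $\sum_i\partial/\partial(u_i^2)$, and $\mathcal D$ acts as multiplication by $n$. Hence $\mathcal D_0f$ and $(\mathcal D-n)f$ have degree at most $2n-2$.

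*Action on $R_\mu$.* For $c>1/2$, the coefficients $B_i(\pm z^\nu)$ are finite. They vanish whenever $\nu\pm e_i$ is not a partition, through one of the factors $c-z_N^\nu$ or $(z_i^\nu\pm\kappa)^2-(z_{i\mp1}^\nu)^2$. Evaluating at all $z^\nu$ with $|\nu|<|\mu|$ and using (17), we find

$$\mathcal D_0R_\mu=\sum_it_iR_{\mu-e_i},\qquad(\mathcal D-|\mu|)R_\mu=\sum_i(a+z_i^{\mu-e_i})(b+z_i^{\mu-e_i})\,t_iR_{\mu-e_i},\tag{A1}$$

where $t_i=B_i(z^{\mu-e_i})R_\mu(z^\mu)/R_{\mu-e_i}(z^{\mu-e_i})$.

The part of highest degree of the first identity is $\sum_i\partial_i\mathsf P_\mu=\sum_it_i\mathsf P_{\mu-e_i}$. Euler's theorem at $r=\mathbf 1$ then gives

$$|\mu|\,\mathsf P_\mu(\mathbf 1)=\sum_it_i\mathsf P_{\mu-e_i}(\mathbf 1).\tag{A2}$$

*Averaging.* Put $u=\mathrm ik$ and fix all variables except $u_i$. The weight (15) is proportional to $\Theta(u_i)\Theta(-u_i)$, where

$$\Theta(x)=\frac{\Gamma(a+x)\Gamma(b+x)\Gamma(c+x)}{\Gamma(2x)}\prod_{j\ne i}\frac{\Gamma(\kappa+x\pm u_j)}{\Gamma(x\pm u_j)}.$$

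The coefficient $(a+u_i)(b+u_i)B_i(u)$ equals $\Theta(1+u_i)/\Theta(u_i)$. The average of the $(i,+)$ term of $\mathcal Df$ thus contains

$$\int_{\mathrm i\mathbb R}du_i\,\Theta(1+u_i)\Theta(-u_i)\,[f(u+e_i)-f(u)].$$

The integrand is analytic and decays exponentially in the strip $-1\le\operatorname{Re}u_i\le0$. It is odd under $u_i\to-1-u_i$. Moving the contour to $\operatorname{Re}u_i=-1/2$ shows that the integral is zero. The $(i,-)$ term vanishes by the reflection $u_i\to-u_i$, so $\mathcal Df$ has zero average.

Averaging the second identity in (A1) now gives

$$|\mu|\int dk\,w\rho_\mu=\sum_i(a+z_i^{\mu-e_i})(b+z_i^{\mu-e_i})\,t_i\int dk\,w\rho_{\mu-e_i}.$$

By induction on $|\mu|$, the right-hand side equals $[a]_\mu[b]_\mu\sum_it_i\mathsf P_{\mu-e_i}(\mathbf 1)$. Equation (A2) completes the proof of (18).

## Appendix B. Convergence of the Fourier inversion

Write $\{y\}=1+|y|$, and let $C$ denote positive constants. For fixed $x>0$, $|\Gamma(x+\mathrm iy)|$ lies between constant multiples of $\{y\}^{x-1/2}e^{-\pi|y|/2}$. We also have $|y+k|+|y-k|\ge2|y|$ and $\{y\}/\{k\}\le\{y\pm k\}\le\{y\}\{k\}$.

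For the arguments $a,b,c$ in (23), these inequalities give

$$|\Gamma(a\pm\mathrm ik)\Gamma(b\pm\mathrm ik)\Gamma(c\pm\mathrm ik)|\le Ce^{C|k|}\{\omega\}^{m-1}\{\zeta\}^Ce^{-\pi|\omega|-2\pi|\zeta|},$$

$$|\Gamma(a+b+j\kappa)\Gamma(a+c+j\kappa)|\ge C^{-1}\{\omega\}^{2m+2j\kappa-1}\{\zeta\}^{-C}e^{-\pi|\omega|-\pi|\zeta|}.$$

The remaining factors of $w$ do not depend on $\omega$ or $\zeta$ and are at most $Ce^{C|k|}$. The factor $e^{-\tau|k|^2}$ makes the $k$ integral of these bounds converge. Since $\sum_{j=0}^{N-1}(m+2j\kappa)=Nh$,

$$|G_\tau|\le C\{\omega\}^{-Nh}e^{-|\zeta|}.$$

For $Nh>1$, the integral (23) therefore converges absolutely. Moreover, $e^{-hS}Q_\tau$ is bounded and uniformly Hölder continuous with some exponent $\delta>0$.

If this nonnegative function equals $\epsilon$ at a point, it exceeds $\epsilon/2$ on a disc of radius proportional to $\epsilon^{1/\delta}$. That disc has probability at least $\epsilon^{1+2/\delta}/C$. The Gaussian tail bounds noted below (10) then imply $Q_\tau\le Ce^{-(X^2+S^2)/C}$.

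## Appendix C. One particle

Take $N=1$ and $g=0$, and let $\beta(t)=ht-\int_0^t\xi\,dt'$. Equation (7) gives $r(t)e^{S(t)}=r(0)e^{\beta(t)}$. Integrating,

$$e^S-1=r(0)Y,\qquad Y=\int_0^\tau dt\,e^{\beta(t)},\qquad X=S-\beta(\tau).$$

The variable $r(0)$ is independent of $\beta$ and has density $r^{h-1}e^{-r}/\Gamma(h)$. For integer $h$, the density of $u=e^S-1$ conditioned on $\beta(\tau)=\beta$ is therefore

$$\frac{u^{h-1}}{(h-1)!}(-\partial_u)^h\langle e^{-u/Y}\rangle_\beta.$$

The conditional Laplace transform is known [18]. In our units it is

$$\langle e^{-u/Y}\rangle_\beta=e^{-(d^2-\beta^2/4)/\tau},\qquad\cosh d=\frac u2e^{-\beta/2}+\cosh\frac\beta2=e^{S/2}\cosh\frac X2.$$

At fixed $\beta$ we have $\partial_u=e^{-\beta/2}(2\sinh d)^{-1}\partial_d$. Multiplying by the density $e^{-(\beta-h\tau)^2/4\tau}/\sqrt{4\pi\tau}$ of $\beta(\tau)$ and by the Jacobian $e^S$ gives (26).

## Appendix D. Large deviations

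It suffices to treat $g=0$. Indeed, the weight (9) is the exponential of a linear function of $(X,S)$, and all exponential moments of $(X,S)$ grow at most exponentially in $\tau$. We must show that $(x,\alpha)=(X,S)/\tau$ has the rate function

$$I_0(x,\alpha)=\sup_{s,\lambda}\,[E_0-\Lambda-sx-\lambda\alpha].\tag{D1}$$

*Scaled paths.* Label the particles by $j=0,\dots,N-1$ in decreasing order of position, and divide lengths and time by $\tau$. The scaled path obeys

$$y(t)=y(0)-\int_0^t\nabla V_\tau(y)\,dt'+\Xi(t),\qquad0\le t\le1,$$

where $V_\tau(y)=V(\tau y,0)/\tau$ and $\Xi$ is the scaled integrated noise. Let $\mathcal K=\{y_0\ge\dots\ge y_{N-1}\ge0\}$ and $\sigma_j=m+2j\kappa$. The convex functions $V_\tau$, set to $+\infty$ off the ordered sector, tend to $\sigma\cdot y$ inside $\mathcal K$ and to $+\infty$ outside it.

By Laplace's method and Schilder's theorem, $(y(0),\Xi)$ obeys a large deviation principle with the good rate function

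$$\mathcal A=\sigma\cdot y(0)+\frac14\int_0^1|\dot\Xi|^2dt,\qquad y(0)\in\mathcal K.$$

The path depends continuously on $\Xi$, uniformly for $\tau\ge1$. To see this, take a closed ball of radius $\epsilon$ about a point $y^*$, lying in the interior of $\mathcal K$. Convexity gives $(y-y^*)\cdot\nabla V_\tau\ge\epsilon|\nabla V_\tau|-C$. On a time interval starting at $t_0$ on which $\Xi$ varies by less than $\epsilon/2$, this implies

$$\frac12\frac d{dt}|y-y^*-\Xi+\Xi(t_0)|^2\le C-\frac\epsilon2|\nabla V_\tau|.$$

So $\int_0^1|\nabla V_\tau|dt$ is bounded on compact sets of data. For two noises and the same initial point, monotonicity of $\nabla V_\tau$ gives $\frac12\frac d{dt}|\Delta y-\Delta\Xi|^2\le|\Delta\Xi|\,|\Delta\nabla V_\tau|$. This proves the uniform continuity.

The convergence of $V_\tau$ implies convergence of the resolvents of its subdifferential [32]. For square integrable $\dot\Xi$ and converging initial points, the paths then converge uniformly [33] to the solution of

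$$\dot\Xi=\dot y+\sigma+\nu,\qquad y\in\mathcal K,$$

where $\nu(t)$ lies in the outward normal cone of $\mathcal K$ at $y(t)$.

The extended contraction principle [34] applies to maps that converge along every sequence of data tending to a point of finite rate, as ours do. It shows that $(x,\alpha)$ obeys a large deviation principle. Its rate is the infimum of $\mathcal A$ subject to

$$x=\int_0^1\sum_j\dot y_j\,dt,\qquad\alpha=-\int_0^1\sum_j\nu_j\,dt,$$

where the second constraint follows from (7) and $\sum_j\sigma_j=Nh$.

*Lower bound on the action.* By time reversal we may take $x\ge0$ and $s\le0$, so that $c_*=c$. Put

$$c_j=c+j\kappa=s+\sigma_j/2,\qquad a_j=a+(N-1-j)\kappa=\lambda-\sigma_j/2.$$

We have $|\sigma|^2=4E_0$, and $\nu\cdot\dot y=0$ almost everywhere. Hence

$$\mathcal A+sx+\lambda\alpha=E_0+\sigma\cdot y(0)+\int_0^1dt\sum_j\Big[\frac{\dot y_j^2}4+c_j\dot y_j+\frac{\nu_j^2}4-a_j\nu_j\Big].\tag{D2}$$

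Since $(c_j)_+\le\sigma_j$ and $y_j\ge0$, we have $\sigma_jy_j(0)+\int_0^1(c_j)_+\dot y_j\,dt\ge0$. We may thus drop $\sigma\cdot y(0)$ and replace $c_j$ by $-(c_j)_-$.

Let $n$ be the number of positive coordinates at time $t$. For almost every $t$, $\dot y_j=0$ when $j\ge n$. The terms containing $\dot y$ are then at least $-\sum_{j<n}(c_j)_-^2$.

For the terms containing $\nu$, set $u_j=a_j$ for $j<n$ and $u_j=(a_j)_+$ for $j\ge n$. Since $a_j$ decreases with $j$, the point $y+\epsilon u$ lies in $\mathcal K$ for small $\epsilon>0$, so $\nu\cdot u\le0$. Completing the square shows that these terms are at least $-\sum_{j\ge n}(a_j)_-^2$.

The right-hand side of (D2) is therefore at least $E_0-\Lambda$, which gives $\mathcal A\ge I_0$.

*Attainment.* For $\alpha>0$, the supremum in (D1) is attained at some $(s,\lambda)$ with $s\le0$. There $(x,\alpha)$ is a convex combination of the vectors $-\nabla_{s,\lambda}\Lambda_n$ for which $\Lambda_n=\Lambda$.

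Start from $y(0)=0$ and run through these values of $n$ in increasing order, for times equal to their weights. During stage $n$, take $\dot y_j=2(c_j)_-$ and $\nu_j=0$ for $j<n$. For $j\ge n$, take $y_j=0$ and $\nu_j=-2(a_j)_-$.

This path stays in $\mathcal K$, produces $(x,\alpha)$, and makes (D2) equal to $E_0-\Lambda$. Lower semicontinuity extends the equality to $\alpha=0$, and both rates are infinite for $\alpha<0$. This proves (D1), and hence (32).

Finally, the event in (33) is a double cone in the $(w_A,w_B)$ plane. The function $I$ is convex, lower semicontinuous, and finite near the origin, where $\alpha=Nh>0$. Its infima over the interior and the closure of the cone therefore agree, which proves (33).
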